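\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of O'Sullivan's formulas for non-holomorphic Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O'Sullivan's two Fourier expansions of the weight $k$ non-holomorphic Eisenstein series are derived from the definition of the series by evaluating one integral in two ways. A Gaussian moment gives the expansion for general $s$, and a residue gives the expansion for integer $s$. His non-holomorphic companion to Ramanujan's formula is then deduced.
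\end{abstract}

\section{Introduction}
\subsection{Eisenstein series of weight $k$}

Let $z=x+iy$ lie in the upper half plane $\HH$. In all that follows $k=2n$ is an even integer, of either sign. The non-holomorphic Eisenstein series of weight $k$ for the modular group is
\begin{equation}\label{def}
E_k(z,s):=\frac12\sum_{\substack{c,d\in\Z\\ \gcd(c,d)=1}}
\left(\frac{cz+d}{|cz+d|}\right)^{-k}\frac{y^s}{|cz+d|^{2s}}\qquad(\Re(s)>1).
\end{equation}
Its completion is $E_k^*(z,s):=\theta_k(s)E_k(z,s)$, where
\begin{equation}\label{theta}
\theta(s):=\pi^{-s}\Gamma(s)\zeta(2s),\qquad
\theta_k(s):=\pi^{-s}\Gamma(s+|n|)\zeta(2s)=\theta(s)\prod_{j=0}^{|n|-1}(s+j).
\end{equation}
By Riemann's theorem, $\theta(s)=\theta(1/2-s)$ and $\theta$ is holomorphic apart from simple poles at $0$ and $1/2$. We write $\sigma_w(m):=\sum_{d\mid m}d^w$, and for $Y>0$ and $m\in\Z_{\neq0}$ we put
\begin{equation}\label{bessel}
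K_w(Y):=\frac12\int_0^\infty e^{-Y(t+1/t)/2}\,t^{w}\,\frac{dt}t,\qquad
W_s(mz):=2|my|^{1/2}K_{s-1/2}(2\pi|m|y)\,e^{2\pi imx}.
\end{equation}

\subsection{Main results}

We give new proofs of the three main results of \cite{OS18}, keeping their numbering. The first involves the polynomials
\begin{equation}\label{P}
P_r^n(X):=\sum_{\ell=|r|}^n\frac{(2n)!}{(n-\ell)!\,(\ell+r)!\,(\ell-r)!}(-X)^\ell\qquad(n\geqslant0),
\end{equation}
with $P_r^n(X):=(-1)^rP_r^{-n}(-X)$ for $n<0$.

\begin{theorem}\label{one}
Let $k=2n\in2\Z$ and $\Re(s)>1$. Then
\begin{multline}\label{exp1}
E_k^*(z,s)=\theta_k(s)y^s+\theta_k(1-s)y^{1-s}\\
+2^{-|k|}\sum_{m\neq0}\frac{\sigma_{2s-1}(|m|)}{|m|^s}
\sum_{r=-|n|}^{|n|}\sgn(m)^r\,P_r^{n}(4\pi my)\,W_{s+r}(mz).
\end{multline}
The series over $m$ converges absolutely and uniformly for $(z,s)$ in compact subsets of $\HH\times\C$, and \eqref{exp1} continues $E_k^*(z,s)$ meromorphically to all $s\in\C$. The continuation is entire if $k\neq0$.
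\end{theorem}

For $h\in\Z$ let $h^*:=\max(h-1,-h)$. With $\binom au:=a(a-1)\cdots(a-u+1)/u!$ for $u\in\Z_{\geqslant0}$, set
\begin{equation}\label{A}
\A_h^k(u):=\begin{cases}
\displaystyle(-1)^{u+n}\,u!\binom{n+h-1}{u}\binom{n-h}{u}&\text{if }k\geqslant0,\\[3mm]
\displaystyle(-1)^u\,\frac{[(u-n)!]^2}{u!}\binom{h-1}{u-n}\binom{-h}{u-n}&\text{if }k\leqslant0.
\end{cases}
\end{equation}
Empty sums are zero.

\begin{theorem}\label{two}
Let $k=2n\in2\Z$ and $h\in\Z$, with $(h,k)\neq(0,0),(1,0)$. Then
\begin{multline}\label{exp2}
E_k^*(z,h)=\theta_k(h)y^h+\theta_k(1-h)y^{1-h}
+\sum_{m=1}^\infty\frac{\sigma_{2h-1}(m)}{m^h}\,e^{2\pi imz}\sum_{u=0}^{h^*+n}\A_h^k(u)(4\pi my)^{n-u}\\
+\sum_{m=1}^\infty\frac{\sigma_{2h-1}(m)}{m^h}\,e^{-2\pi im\overline z}\sum_{u=0}^{h^*-n}\A_h^{-k}(u)(4\pi my)^{-n-u}.
\end{multline}
If $h^*<n$, the nonzero terms of the first inner sum are exactly those with $u\leqslant n-1-h^*$. If $h^*\geqslant n$, all of its terms are nonzero. The same holds for the second inner sum with $-n$ in place of $n$.
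\end{theorem}

In \cite{OS18}, Theorem \ref{one} is obtained by taking the case $k=0$ as known and applying Maass raising operators. This needs an induction on the weight, based on a differential recurrence for $P_r^n$, and estimates that justify differentiating the series termwise; the raising formula itself first appeared in \cite{OS02}. Theorem \ref{two} is then deduced by inserting the closed form of $K_w$ at half-integers $w$, and reducing the resulting triple sum by means of four binomial identities.

Theorem \ref{two} was first stated by Diamantis and O'Sullivan \cite[Thm.~3.1]{DO10}, who sketched a similar calculation; see also \cite[Sect.~12.2]{CS17}. Three other routes to it are discussed in \cite{OS18}. Katsurada and Noda \cite{KN09} use confluent hypergeometric functions and obtain formulas in a number of separate cases. Brown's computations \cite{Br18} cover $h>|n|$. Lastly, Maass's expansion in Whittaker functions \cite[Chap.~4]{Ma83}, combined with a relation between these functions and Laguerre polynomials, covers $h^*\geqslant|n|$.

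The proof given here starts from \eqref{def} and does not assume the case $k=0$. In Section \ref{poisson} we express the Fourier coefficients by one integral $I_n(\xi,s)$. In Section \ref{gauss} we observe that the $P_r^n$ are the Laurent coefficients of a moment of a shifted Gaussian. Once this is seen, the textbook calculation for weight $0$ proves Theorem \ref{one} in every weight. For integer $s\geqslant1$, the integral $I_n(\xi,s)$ is the Fourier transform of a rational function, and in Section \ref{integer} a single residue gives each $\A_h^k(u)$ already in product form. Raising operators, Bessel recurrences and confluent hypergeometric functions are not needed, and the binomial theorem replaces the combinatorial identities.

The techniques are classical. The weight $0$ calculation may be found in \cite[Sect.~1.6]{Bu97}, and Poisson summation in general weight is used in \cite[Chap.~4]{Ma83}. Closest to our treatment is the work of Gross and Zagier \cite[Sect.~IV.3]{GZ86} on the analogous integral in odd weight. They use a shifted Gaussian integral to prove its functional equation, and residues to evaluate it at certain integers. We borrow both devices. What we add is Lemma \ref{gen}, and the observation that these devices lead directly to the exact formulas \eqref{exp1} and \eqref{exp2}.

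The third result is a non-holomorphic companion to Ramanujan's formula for the odd zeta values. With $B_j$ the Bernoulli numbers, put
\begin{align*}
V_k(z)&:=\sum_{m=1}^\infty\sigma_{k-1}(m)\,e^{-2\pi im\overline z}\sum_{u=0}^{-k}\frac{(4\pi my)^u}{u!},\\
\B_k(z)&:=(2\pi i)^{1-k}\sum_{\substack{p,q\geqslant0\\p+q=1-n}}\frac{B_{2p}}{(2p)!}\frac{B_{2q}}{(2q)!}\,z^{1-2q},
\qquad
T_k(z):=\frac{\zeta(2-k)}{(2\pi i)^k}\left(\frac y\pi\right)^{1-k}.
\end{align*}

\begin{theorem}\label{three}
Let $k\in2\Z$ and $z\in\HH$. With the principal branch of the logarithm,
\begin{equation}\label{comp}
2\bigl(z^kV_k(z)-V_k(-1/z)\bigr)=2T_k(z)\bigl(|z|^{2k-2}-z^k\bigr)-\B_k(z)+
\begin{cases}
0&\text{if }k>0,\\
\pi i/2+\overline{\log z}&\text{if }k=0,\\
(1-z^k)\zeta(1-k)&\text{if }k<0.
\end{cases}
\end{equation}
\end{theorem}

As in \cite{OS18}, we deduce this from Theorem \ref{two} and Ramanujan's formula. Section \ref{raman} includes a known elementary proof of the latter, so that no Eichler integrals or $L$-functions are required.

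\section{Applying Poisson summation}\label{poisson}

For $n\in\Z$, $\Re(s)>1/2$ and real $v,\xi$, define
\begin{equation}\label{I}
f_n(v):=\frac{\Gamma(s+|n|)}{\pi^s}\left(\frac{v-i}{v+i}\right)^{n}\frac1{(v^2+1)^s},\qquad
I_n(\xi,s):=\int_{-\infty}^\infty f_n(v)e^{-2\pi i\xi v}\,dv.
\end{equation}
The function $f_n$ and its derivatives are $O((1+|v|)^{-2\Re(s)})$. Hence $I_n(\xi,s)=O((1+|\xi|)^{-2})$ for fixed $s$, and Poisson summation applies to $f_n$. Since $f_{-n}(v)=f_n(-v)$, we also have
\begin{equation}\label{sym}
I_{-n}(-\xi,s)=I_n(\xi,s).
\end{equation}

\begin{prop}\label{four}
For $\Re(s)>1$,
\begin{equation}\label{exp0}
E_k^*(z,s)=\theta_k(s)y^s+\theta_k(1-s)y^{1-s}
+\sum_{m\neq0}\frac{\sigma_{2s-1}(|m|)}{|m|^s}\,|my|^{1-s}I_n(my,s)\,e^{2\pi imx}.
\end{equation}
\end{prop}

\begin{proof}
The factor $\zeta(2s)$ in $\theta_k(s)$ extends the sum \eqref{def} to all $(c,d)\neq(0,0)$. The terms with $c=0$ give $\theta_k(s)y^s$. We pair each remaining $(c,d)$ with $(-c,-d)$ and write $cz+d=cy(v+i)$, where $v=(cx+d)/(cy)$. By Poisson summation in $d$, these terms give
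\[
\sum_{c=1}^\infty\frac{y^s}{(cy)^{2s}}\sum_{d\in\Z}f_n\!\left(\frac{cx+d}{cy}\right)
=y^{1-s}\sum_{c=1}^\infty c^{1-2s}\sum_{a\in\Z}I_n(acy,s)\,e^{2\pi iacx}.
\]
The last double series converges absolutely. Collecting the terms with $ac=m\neq0$ and using $\sigma_{1-2s}(|m|)=|m|^{1-2s}\sigma_{2s-1}(|m|)$ produces the series in \eqref{exp0}.

The terms with $a=0$ give $\zeta(2s-1)I_n(0,s)y^{1-s}$. To evaluate this we may take $n\geqslant0$, by \eqref{sym}. From $f_n'(v)/f_n(v)=(n-s)/(v-i)-(n+s)/(v+i)$ we get
\[
\frac d{dv}\bigl((v-i)f_n(v)\bigr)=(n+1-s)f_n(v)-f_{n+1}(v),
\]
and integrating over $\R$ shows that $I_{n+1}(0,s)=(1-s+n)I_n(0,s)$. Euler's beta integral gives $I_0(0,s)=\pi^{1/2-s}\Gamma(s-1/2)$. Therefore
\[
\zeta(2s-1)I_n(0,s)=\theta(s-1/2)\prod_{j=0}^{n-1}(1-s+j)=\theta_k(1-s).\qedhere
\]
\end{proof}

\section{The expansion of $E_k^*(z,s)$ for general $s$}\label{gauss}

\subsection{A generating function for $P_r^n$}

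\begin{lemma}\label{gen}
Let $n\geqslant0$, and let $b,X,\tau\in\C$ satisfy $\tau\neq0$ and $b^2=-X(1+\tau)^2/\tau$. Then
\begin{equation}\label{moment}
\frac1{\sqrt\pi}\int_{-\infty}^\infty(2w-b)^{2n}e^{-w^2}\,dw=\sum_{r=-n}^nP_r^n(X)\,\tau^r.
\end{equation}
\end{lemma}

\begin{proof}
Expand $(2w-b)^{2n}$. The odd powers of $w$ contribute nothing, and $\pi^{-1/2}\int_\R(2w)^{2j}e^{-w^2}dw=(2j)!/j!$. So the left side is
\[
\sum_{\ell=0}^n\frac{(2n)!}{(n-\ell)!\,(2\ell)!}\,b^{2\ell}
=\sum_{\ell=0}^n\frac{(2n)!}{(n-\ell)!\,(2\ell)!}(-X)^\ell\sum_{r=-\ell}^{\ell}\binom{2\ell}{\ell+r}\tau^r.
\]
The coefficient of $\tau^r$ here is the definition \eqref{P}.
\end{proof}

In terms of the Hermite polynomial $H_{2n}$, the lemma says that $P_r^n(X)$ is the coefficient of $\tau^r$ in $(-1)^nH_{2n}\bigl(\tfrac12\sqrt X(\tau^{1/2}+\tau^{-1/2})\bigr)$.

\subsection{Evaluating the integral}

\begin{prop}\label{bes}
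For $n\in\Z$, $\xi\in\R_{\neq0}$ and $\Re(s)>1/2$,
\[
|\xi|^{1-s}I_n(\xi,s)=4^{-|n|}\sum_{r=-|n|}^{|n|}\sgn(\xi)^rP_r^n(4\pi\xi)\cdot2|\xi|^{1/2}K_{s+r-1/2}(2\pi|\xi|).
\]
\end{prop}

\begin{proof}
Neither side changes under $(n,\xi)\mapsto(-n,-\xi)$, so let $n\geqslant0$. By Euler's gamma integral,
\[
f_n(v)=\int_0^\infty(\pi t)^n(v-i)^{2n}e^{-\pi t(v^2+1)}\,t^s\,\frac{dt}t.
\]
Insert this in \eqref{I}. The double integral converges absolutely because $\Re(s)>1/2$, so we may integrate over $v$ first. Complete the square by putting $w=\sqrt{\pi t}\,(v+i\xi/t)$ and $b=2i\sqrt{\pi/t}\,(t+\xi)$, so that
\[
\pi tv^2+2\pi i\xi v=w^2+\pi\xi^2/t,\qquad 2\sqrt{\pi t}\,(v-i)=2w-b.
\]
Moving the line of integration for $w$ back to $\R$ by Cauchy's theorem, we find
\[
I_n(\xi,s)=4^{-n}\int_0^\infty\left[\frac1{\sqrt\pi}\int_{-\infty}^\infty(2w-b)^{2n}e^{-w^2}\,dw\right]e^{-\pi(t+\xi^2/t)}\,t^{s-1/2}\,\frac{dt}t.
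\]
Lemma \ref{gen} applies with $X=4\pi\xi$ and $\tau=t/\xi$, and shows that the bracket equals $\sum_rP_r^n(4\pi\xi)(t/\xi)^r$. Finally, replacing $t$ by $|\xi|t$ and using \eqref{bessel},
\[
\int_0^\infty(t/\xi)^re^{-\pi(t+\xi^2/t)}\,t^{s-1/2}\,\frac{dt}t
=\sgn(\xi)^r\,|\xi|^{s-1/2}\cdot2K_{s+r-1/2}(2\pi|\xi|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Formula \eqref{exp1} is Proposition \ref{four} combined with Proposition \ref{bes} at $\xi=my$. Since $(t+1/t)/2\geqslant1$ in \eqref{bessel},
\[
|K_w(2\pi|m|y)|\leqslant e^{-2\pi(|m|-1)y}K_{\Re(w)}(2\pi y).
\]
On a compact subset of $\HH\times\C$, the $m$th term of \eqref{exp1} is therefore uniformly $O(|m|^Ce^{-2\pi|m|y})$ for some $C$. This proves the convergence statement, and shows that the series over $m$ is entire in $s$.

It remains to consider $\theta_k(s)y^s+\theta_k(1-s)y^{1-s}$. By \eqref{theta}, its only possible poles are simple ones at $0$, $1/2$ and $1$. It is an even function of $s-1/2$, so it cannot have a simple pole at $1/2$. If $k\neq0$, the factor $j=0$ in \eqref{theta} removes the other two poles.
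\end{proof}

The expression $\sigma_{2s-1}(|m|)/|m|^s$ is invariant under $s\mapsto1-s$. Also $P_{-r}^n=P_r^n$, and $W_{1-s}=W_s$ by the substitution $t\mapsto1/t$ in \eqref{bessel}. Changing $r$ to $-r$ in \eqref{exp1} thus gives the usual functional equation
\begin{equation}\label{fe}
E_k^*(z,1-s)=E_k^*(z,s).
\end{equation}

\section{The expansion of $E_k^*(z,s)$ for integer $s$}\label{integer}

For $h\geqslant1$ and $0\leqslant u\leqslant h+n-1$, the two lines of \eqref{A} may be written as one:
\begin{equation}\label{A2}
\A_h^k(u)=(-1)^{n+u}\frac{(h+|n|-1)!}{(h+n-1-u)!}\binom{n-h}u.
\end{equation}
This is immediate for $n\geqslant0$. For $n<0$ it follows on writing out the products
\[
(u-n)!\binom{h-1}{u-n}=\frac{(h-1)!}{(h+n-1-u)!},\qquad
(u-n)!\binom{-h}{u-n}=(-1)^n\frac{(h-n-1)!}{(h-1)!}\cdot u!\binom{n-h}u,
\]
where the second has been split after its first $|n|$ factors.

\begin{prop}\label{res}
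For $k=2n\in2\Z$, $h\in\Z_{\geqslant1}$ and $\xi>0$,
\[
\xi^{1-h}I_n(\xi,h)=e^{-2\pi\xi}\sum_{u=0}^{h+n-1}\A_h^k(u)(4\pi\xi)^{n-u}.
\]
\end{prop}

\begin{proof}
When $s=h$, the function $f_n(v)=\pi^{-h}(h+|n|-1)!\,(v-i)^{n-h}(v+i)^{-n-h}$ is rational and is $O(|v|^{-2})$ at infinity. We may therefore close the contour in \eqref{I} in the lower half plane, where $|e^{-2\pi i\xi v}|\leqslant1$. Hence $I_n(\xi,h)$ is $-2\pi i$ times the residue at $v=-i$. With $v=-i+2iw$ this reads
\[
I_n(\xi,h)=(-1)^n(4\pi)^{1-h}(h+|n|-1)!\;e^{-2\pi\xi}\,\Res_{w=0}\frac{(1-w)^{n-h}e^{4\pi\xi w}}{w^{h+n}}.
\]
Multiplying the two power series in the numerator shows that the residue is
\[
\sum_{u=0}^{h+n-1}(-1)^u\binom{n-h}u\frac{(4\pi\xi)^{h+n-1-u}}{(h+n-1-u)!}.
\]
This includes the case $h+n\leqslant0$, when there is no pole and the sum is empty. Now compare with \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
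Replacing $h$ by $1-h$ fixes $h^*$ and $\sigma_{2h-1}(m)/m^h$, and interchanges the two binomial coefficients in each line of \eqref{A}. By \eqref{fe} we may therefore assume $h\geqslant1$, so that $h^*=h-1$.

By Proposition \ref{bes}, the series \eqref{exp0} and \eqref{exp1} agree term by term for $\Re(s)>1/2$. So \eqref{exp0} holds at $s=h$, including $h=1$ when $k\neq0$. Proposition \ref{res} with $\xi=my$ turns its terms with $m>0$ into the first series of \eqref{exp2}. For $m<0$ we have $I_n(my,h)=I_{-n}(|m|y,h)$, and the same proposition in weight $-k$ gives the second series.

Finally, \eqref{A2} vanishes if and only if $0\leqslant n-h<u$, that is, if and only if $h^*<n$ and $u>n-1-h^*$. Applied to $k$ and to $-k$, this proves the last assertions.
\end{proof}

\section{Ramanujan's formula and its companion}\label{raman}

Write $\nabla_kg(z):=z^kg(z)-g(-1/z)$. The substitution $(c,d)\mapsto(d,-c)$ in \eqref{def} shows that $E_k^*(-1/z,s)=(z/|z|)^kE_k^*(z,s)$ for $\Re(s)>1$. By analytic continuation, at every $s$ that is not a pole,
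\begin{equation}\label{mod}
\nabla_k\bigl(y^{-n}E_k^*(z,s)\bigr)=0.
\end{equation}

\subsection{The holomorphic formula}

Let $U_k(z):=\sum_{m\geqslant1}\sigma_{k-1}(m)e^{2\pi imz}$. For $k<0$ the next lemma is Ramanujan's formula in the form due to Grosswald, and for $k=0$ it is the transformation law for the logarithm of Dedekind's eta function. See \cite{BS17} for the history. The proof is not new; the method used for $k<0$ appears, for instance, in \cite{Ch21}.

\begin{lemma}\label{ram}
For even $k\leqslant0$,
\[
2\nabla_kU_k(z)=\B_k(z)+\begin{cases}\log z-\pi i/2&\text{if }k=0,\\(1-z^k)\zeta(1-k)&\text{if }k<0.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $k\leqslant-2$. The partial fraction expansion of the cotangent gives
\[
F(z):=\zeta(1-k)+2U_k(z)=i\sum_{m=1}^\infty m^{k-1}\cot(\pi mz)
=\frac i\pi\Biggl(\frac{\zeta(2-k)}z+2z\sum_{\ell,m\geqslant1}\frac{m^k}{m^2z^2-\ell^2}\Biggr).
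\]
The double series converges absolutely, as $|m^2z^2-\ell^2|\gg m^2+\ell^2$ for fixed $z$. Interchanging $\ell$ and $m$ in $F(-1/z)$, we obtain
\[
\nabla_kF(z)=\frac i\pi\Biggl(\zeta(2-k)(z^{k-1}+z)+2z\sum_{\ell,m\geqslant1}\frac{(mz)^k-\ell^k}{(mz)^2-\ell^2}\Biggr).
\]
The last quotient is the finite geometric sum $-\sum\ell^{-2p}(mz)^{-2q}$ over $p,q\geqslant1$ with $p+q=1-n$. Since $\zeta(0)=-1/2$, it follows that
\[
\nabla_kF(z)=-\frac{2i}\pi\sum_{\substack{p,q\geqslant0\\p+q=1-n}}\zeta(2p)\zeta(2q)z^{1-2q}.
\]
This equals $\B_k(z)$ by Euler's formula $2\zeta(2p)=-(2\pi i)^{2p}B_{2p}/(2p)!$, which proves the case $k<0$.

For $k=0$, note that $y^{-1}E_2^*(z,1)=\pi/6-1/(2y)-4\pi U_2(z)$ by Theorem \ref{two}. So \eqref{mod} gives $4\pi\nabla_2U_2(z)=\pi(z^2-1)/6-iz$. As $U_0'=2\pi iU_2$,
\[
\frac d{dz}\,2\nabla_0U_0(z)=\frac{4\pi i}{z^2}\nabla_2U_2(z)=\frac{\pi i}6\left(1-\frac1{z^2}\right)+\frac1z.
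\]
Integrate from $i$, where $\nabla_0U_0$ vanishes, and use $\B_0(z)=\pi i(z+1/z)/6$.
\end{proof}

\subsection{The non-holomorphic formula}

\begin{proof}[Proof of Theorem \ref{three}]
The first term on the right of \eqref{comp} is $-2\nabla_kT_k(z)$. For $k\geqslant4$, all of $V_k$, $T_k$ and $\B_k$ vanish. For $k=2$ we have $V_2=0$ and $-2\nabla_2T_2(z)=(|z|^2-z^2)/(4\pi y)=z/(2\pi i)=\B_2(z)$. For $k=0$ we have $V_0=\overline{U_0}$, and \eqref{comp} is the complex conjugate of Lemma \ref{ram} because
\[
\B_0(z)+\overline{\B_0(z)}=\frac{\pi y}3\bigl(|z|^{-2}-1\bigr)=-2\nabla_0T_0(z).
\]

Now let $k\leqslant-2$ and take $h=1-n$ in Theorem \ref{two}. Then $\sigma_{2h-1}(m)/m^h=\sigma_{k-1}(m)/m^n$, the first inner sum has only the term $u=0$, and \eqref{A2} gives
\[
\A_h^k(0)=(-1)^n|k|!,\qquad \A_h^{-k}(u)=(-1)^n\frac{|k|!}{(|k|-u)!}\quad(0\leqslant u\leqslant|k|).
\]
By \eqref{theta} and $\Gamma(1/2+|n|)=4^n\sqrt\pi\,|k|!/|n|!$, the constant term has coefficients
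\[
\theta_k(1-n)=\pi^{n-1}|k|!\,\zeta(2-k),\qquad
\theta_k(n)=(-1)^n|n|!\,\theta(1/2-n)=(-4\pi)^n|k|!\,\zeta(1-k).
\]
Hence
\[
\frac{y^{-n}E_k^*(z,1-n)}{(-4\pi)^n|k|!}=\zeta(1-k)+T_k(z)+U_k(z)+V_k(z).
\]
By \eqref{mod} we get $2\nabla_kV_k=2(1-z^k)\zeta(1-k)-2\nabla_kT_k-2\nabla_kU_k$, and Lemma \ref{ram} turns this into \eqref{comp}.
\end{proof}

\end{document}
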